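# Reachability relations of timed pushdown automata: optimal size and exact expressive power

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente and Lasota proved that the reachability relation of a timed pushdown automaton is definable by an existential formula of linear arithmetic of doubly exponential size. We reduce the size to singly exponential and prove an unconditional matching lower bound. With quantifier alternation, we show that polynomial size suffices. We also determine exactly which relations on clock values arise, answering a question of Clemente and Lasota. Finally, we show that nonemptiness is EXPTIME-complete, both for the full model and for one control clock and one stack clock.

## 1. Definitions and results

### 1.1 The model

We use the model of [CL20]. Write $\lfloor u\rfloor$ and $\{u\}$ for integer and fractional parts, taken coordinatewise on tuples. A *clock constraint* is a Boolean combination of atoms

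$$u-v\le k,\qquad \lfloor u\rfloor-\lfloor v\rfloor\le k,\qquad \lfloor u\rfloor-\lfloor v\rfloor\equiv k \pmod c,\qquad \{u\}\le\{v\},$$

where $u,v$ are clocks or the constant $0$, and $k$ and $c\ge1$ are integers. Atoms of the last kind are called *fractional*.

A *timed pushdown automaton* (TPDA) $\mathcal P$ has finitely many locations and stack symbols, control clocks $X=\{x_1,\dots,x_n\}$, and stack clocks $z_1,\dots,z_m$, where $n,m\ge1$. Each stack entry carries a symbol and its own values of the stack clocks. There is a finite set $\Delta$ of transitions $(p,\mathrm{op},q)$, with the following operations.

- $\mathsf{elapse}$ adds one arbitrary nonnegative real to all clocks, including those in the stack.
- $\mathsf{test}(\varphi)$ checks a constraint on $X$. (An input transition behaves as $\mathsf{test}(\mathrm{true})$.)
- $\mathsf{reset}(Y)$ sets the clocks in $Y\subseteq X$ to $0$.
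- $\mathsf{push}(\gamma:\psi)$ pushes $\gamma$ with any nonnegative stack clock values that, together with the control clocks, satisfy $\psi$.
- $\mathsf{pop}(\gamma:\psi)$ pops $\gamma$, provided its clocks and the control clocks satisfy $\psi$.

All runs start and end with the empty stack. The *reachability relation* $R_{pq}$ consists of the tuples $(\mu,d,f,\nu)$ such that some run leads from location $p$ with valuation $\mu$ to location $q$ with valuation $\nu$, has duration $d$, and uses each transition $\delta$ exactly $f_\delta$ times. Its projection to $(\mu,d,\nu)$ is the *clock relation*. In [CL20], $d$ is recorded by a clock that is never reset. Rational time is covered by the remark ending Section 3.

*Linear arithmetic* is the first-order logic of $(\mathbb R,\le,+,\lfloor\cdot\rfloor,\{\cdot\},0,1)$, with congruences and multiplication by integer constants. Constants in formulas and automata are written in binary.

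Let $M$ be the least common multiple of the moduli in $\mathcal P$ (or $1$ if there are none). Let $K$ be the maximum of $M$ and all the numbers $|k|$ in atoms. Put

$$H=(2nmK)^n .$$

Then $K\le2^{|\mathcal P|}$ and $H\le 2^{O(|\mathcal P|^2)}$.

### 1.2 Previous results

Definability in linear arithmetic is due to Comon and Jurski [CJ99] for timed automata, and to Dang [D03] for an untimed stack. For timed automata, the best known formulas are existential and of exponential size [QSW17, FQSW20].

For TPDA, the best results known to me are those of Clemente and Lasota [CL18, CL20].

- $R_{pq}$ has an existential definition of **doubly exponential** size.
- The size is singly exponential for *push-copy* TPDA, whose pushes only copy the control clocks. Even there, the construction is exponential in the number of transitions.
- Nonemptiness is EXPTIME-hard, and their construction decides it in doubly exponential time. Membership in EXPTIME is known for restricted models [AAS12, UM15, CL20]. For $n=m=1$ the known lower bound is PSPACE.

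The conclusion of [CL20] asks which fragment of linear arithmetic captures precisely the reachability relations projected to clock values.

### 1.3 New results

**Theorem A (optimal existential definitions).**

1. For every TPDA, an existential formula defining $R_{pq}$ can be computed in time $(|\mathcal P|\,H)^{O(1)}$. In particular, it has singly exponential size.
2. There is an absolute constant $c>0$ such that, for all $n,m,K\ge1$, some TPDA of size $\mathrm{poly}(n,m,\log K)$ has a relation $R_{pq}$ whose existential definitions all have size at least $cH^c$. This TPDA has $n$ control clocks, $m$ stack clocks, constants at most $K$, and no congruences.

Thus the optimal size is $(2nmK)^{\Theta(n)}$, up to a polynomial in $|\mathcal P|$. Only the number of control clocks occurs in the exponent.

**Theorem B (polynomial definitions).** For every TPDA, a first-order formula of linear arithmetic defining $R_{pq}$ can be computed in time polynomial in $|\mathcal P|$.

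To my knowledge, this is new even for timed automata. It is a succinctness result and does not give a faster decision procedure.

A linear set $b+\mathbb Np_1+\dots+\mathbb Np_r\subseteq\mathbb N^{k+1}$ is *stratified* if each period has at most two nonzero coordinates, and there are no periods $u,v$ and indices $i<j<i'<j'$ with $u_iv_ju_{i'}v_{j'}\ne0$.

A *basic relation* over $X$ is specified by a list $y_1,\dots,y_k$ of distinct clocks ($k\geq 0$), a clock constraint $\alpha$, a Boolean combination $\beta$ of fractional atoms, and a stratified linear set $S\subseteq\mathbb N^{k+1}$. Given nonnegative $(\mu,d,\nu)$, put
$$t_0=0,\qquad t_j=d-\nu(y_j)\quad(1\le j\le k),\qquad t_{k+1}=d .$$
The triple belongs to the relation if:

- **(B1)** $t_0\le\dots\le t_{k+1}$, and $\nu(x)=\mu(x)+d$ for every clock $x$ outside the list;
- **(B2)** $\alpha(\mu)$ and $\beta(\mu+d,d,\nu)$ hold;
- **(B3)** $(\lfloor t_{j+1}\rfloor-\lfloor t_j\rfloor)_{j=0}^k\in S$.

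**Theorem C (exact expressive power).** The clock relations of TPDA with control clocks $X$ are exactly the finite unions of basic relations over $X$.

**Theorem D (nonemptiness).** Deciding whether $R_{pq}\neq\emptyset$ is EXPTIME-complete. Hardness holds for $n=m=1$, using only constraints $x=k$, $z=k$ and true. For fixed $n,m$, the problem is solvable in time polynomial in $|\mathcal P|$ and $K$.

**Method and credit.** We replace the chain of reductions in [CL20] by one grammar. Its nonterminals record a finite type of the initial and final time stamps of a run. Guessing $m$ stack clocks merely multiplies the threshold of these types by $O(m)$.

Several ingredients are known. Separating integer and fractional parts appears in [D03]. Counting ticks and predicting resets come from [QSW17, FQSW20]. Summarising runs by a grammar, and treating a push and its pop as one existential condition, come from [CL18, CL20]. Related abstractions of time stamps are used for emptiness in [AGK18].

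### 1.4 Quoted results

Besides standard closure properties of context-free languages, we use the following.

- **(F1)** [VSS05] An existential Presburger formula for the Parikh image of a context-free grammar is computable in polynomial time.
- **(F2)** [P91] For an integer system $Au=c$ of size $\ell$, every solution over $\mathbb N$ is the sum of one solution and finitely many solutions of $Au=0$, all over $\mathbb N$ and with entries at most $2^{\mathrm{poly}(\ell)}$.
- **(F3)** [FR74] In time polynomial in $r$ one can compute a formula $\mathrm{Mul}_r(x,y,z)$ of real addition that holds iff $x\in\mathbb N$, $x<2^{2^r}$ and $xy=z$.
- **(F4)** (Bennett, Wrathall; see [W78] and [HP93, Ch. V].) Every relation on $\mathbb N$ accepted in nondeterministic linear time, on binary inputs, is definable in $(\mathbb N,+,\times,\le,0,1)$ by a formula with only bounded quantifiers.
- **(F5)** (Ginsburg and Spanier; see [G66, Thm. 5.4.2].) For distinct letters $a_j$, the language $\{a_0^{g_0}\cdots a_k^{g_k}:g\in S\}$ is context-free iff $S$ is a finite union of stratified linear sets.
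- **(F6)** [JLS08] Deciding the winner of a countdown game (defined in Section 8) is EXPTIME-complete.

## 2. Types of time stamps

A clock with value $u$ at absolute time $t$ has *time stamp* $t-u$. Time stamps may be negative. They do not change when time elapses.

Fix a threshold $\theta\ge1$. For integers, write $u\approx_\theta v$ if $u\equiv v\pmod M$ and either $u=v$, or both are $\ge\theta$, or both are $\le-\theta$. This equivalence preserves signs. Every natural number is equivalent to one below $\theta+M$. Moreover,

$$u\approx_\theta u',\quad v\approx_\theta v',\quad u,v\ge0\quad\Longrightarrow\quad u+v\approx_\theta u'+v'. \tag{1}$$

For integer tuples, write $a\approx_\theta a'$ if $a_i-a_j\approx_\theta a'_i-a'_j$ for all $i,j$. By (1), this holds iff the tuples are ordered in the same way and corresponding gaps between consecutive values are equivalent.

For tuples over $[0,1)$, write $a\cong a'$ if an increasing bijection of $[0,1)$ maps $a$ to $a'$. Equivalently, $(0,a)$ and $(0,a')$ are ordered in the same way.

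For real tuples, write $a\sim_\theta a'$ if $\lfloor a\rfloor\approx_\theta\lfloor a'\rfloor$ and $\{a\}\cong\{a'\}$. Such tuples are ordered in the same way. Put

$$\theta_0=K+2,\qquad B=(m+1)(\theta_0+M).$$

**Lemma 1.** If $(t,a,b)\sim_{\theta_0}(t',a',b')$, every atom of $\mathcal P$ has the same truth value on $(t-a,t-b)$ and on $(t'-a',t'-b')$.

*Proof.* Let $u=t-a$, $v=t-b$ and $D=\lfloor b\rfloor-\lfloor a\rfloor$. Let $\eta=\mathbf 1_{\{t\}<\{b\}}-\mathbf 1_{\{t\}<\{a\}}$. Then

$$
\begin{aligned}
\lfloor u\rfloor-\lfloor v\rfloor&=D+\eta,\\
u-v\le k&\iff D+\mathbf 1_{\{a\}<\{b\}}\le k,\\
\{u\}\le\{v\}&\iff \eta=1\ \text{ or }\ (\eta=0\text{ and }\{b\}\le\{a\}).
\end{aligned}\tag{2}
$$

Since $|k|\le K$ and all moduli divide $M$, each atom is determined by the $\approx_{\theta_0}$-class of $D$ and the ordering of the fractional parts. ∎

The constant $0$ is covered by taking the time stamp $t$.

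**Lemma 2.** If $a\sim_Ba'$ are nonempty tuples and $\zeta\in\mathbb R^m$, then $(a,\zeta)\sim_{\theta_0}(a',\zeta')$ for some $\zeta'\in\mathbb R^m$.

*Proof.* Put $\{\zeta'\}=h(\{\zeta\})$, where $h$ witnesses $\{a\}\cong\{a'\}$. It remains to place the integer parts.

A point $\lfloor\zeta_j\rfloor$ equal to some $\lfloor a_i\rfloor$ is sent to $\lfloor a'_i\rfloor$. Points below the minimum or above the maximum of $\lfloor a\rfloor$ keep their distance from that extreme.

Now consider a gap of length $g$ between consecutive values of $\lfloor a\rfloor$, and the corresponding gap $g'$ of $\lfloor a'\rfloor$. If $g=g'$, translate the points inside it. Otherwise $g,g'\ge B$ and $g\equiv g'\pmod M$. The points cut $g$ into at most $m+1$ pieces, one of which has length at least $\theta_0$. Replace each length by a $\approx_{\theta_0}$-equivalent number below $\theta_0+M$. The new total is less than $B\le g'$ and congruent to $g'$ modulo $M$. Add the deficit to a piece of length at least $\theta_0$. This subdivides $g'$ into pieces equivalent to the original ones. ∎

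From now on, $\approx$ and $\sim$ have threshold $B$. A *type* is a $\sim$-class. By shrinking gaps, every type of $\ell$-tuples has a representative with integer parts in $[0,\ell(B+M))$ and fractional parts in $\frac1{\ell+1}\mathbb N$. So all these types can be enumerated by inspecting at most

$$\big(\ell(\ell+1)(B+M)\big)^\ell \tag{3}$$

tuples. As $B+M=O(mK)$, this number is $H^{O(1)}$ for $\ell\le3n+3$.

A *snapshot* is a tuple $s=(s_0,\dots,s_n)$ with all $s_i\le s_0$. Here $s_0$ is the current time, and $s_i$ is the time stamp of $x_i$. For snapshots, write $s\preceq e$ if $s_0\le e_0$ and, for each $i$, either $e_i=s_i$ or $e_i\ge s_0$. The endpoints of every run satisfy $s\preceq e$. Write $\langle s,e\rangle$ for the type of $(s,e)$.

Let $\delta$ be a push and $\delta'$ a pop of the same symbol, with constraints $\psi$ and $\psi'$. Define $\mathrm{Match}_{\delta\delta'}(s,e)$ to mean

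$$\exists\zeta\in(-\infty,s_0]^m:\quad \psi\big((s_0-s_i)_i,(s_0-\zeta_j)_j\big)\ \wedge\ \psi'\big((e_0-e_i)_i,(e_0-\zeta_j)_j\big).$$

This says that some entry can be pushed by $\delta$ at $s$ and popped by $\delta'$ at $e$.

**Lemma 3.** $\mathrm{Match}_{\delta\delta'}(s,e)$ depends only on $\langle s,e\rangle$.

*Proof.* Transfer the witness $\zeta$ by Lemma 2. The inequalities $\zeta_j\le s_0$ are preserved, and so are all atoms, by Lemma 1. ∎

## 3. The grammar

Let $\tau$ be a new letter, the *tick*. A step by $\delta$ from $s$ to $e$ has *trace* $\delta\,\tau^{\lfloor e_0\rfloor-\lfloor s_0\rfloor}$. The trace of a run is the concatenation of the traces of its steps.

Words act on vectors $a\in\mathbb Z^{n+1}$ from left to right. A tick increments $a_0$. A transition $\mathsf{reset}(Y)$ sets $a_i:=a_0$ for $x_i\in Y$. Other letters do nothing. A run from $s$ to $e$ with trace $w$ satisfies

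$$\lfloor e\rfloor=\lfloor s\rfloor\cdot w. \tag{4}$$

The grammar $G$ has a nonterminal $[p,\sigma,q]$ for all locations $p,q$ and all types $\sigma$ of pairs $s\preceq e$.

For each $\approx$-class of natural numbers $g$, it also has a nonterminal $T_g$ generating $\{\tau^{g'}:g'\approx g\}$. Explicitly, $T_g\to\tau^g$ for $g<B$, and $T_g\to\tau^g\mid\tau^MT_g$ for $B\le g<B+M$.

The other productions are as follows.

- **(G1)** $[p,\langle s,s\rangle,p]\to\varepsilon$, for every snapshot $s$.
- **(G2)** $[p,\langle s,e\rangle,q]\to\delta\,T_{\lfloor e_0\rfloor-\lfloor s_0\rfloor}$, for every test, reset or elapse step by $\delta$ from $(p,s)$ to $(q,e)$.
- **(G3)** $[p,\langle s,e\rangle,q]\to[p,\langle s,r\rangle,p']\,[p',\langle r,e\rangle,q]$, for all $s\preceq r\preceq e$ and all $p'$.
- **(G4)** $[p,\sigma,q]\to\delta\,[p',\sigma,q']\,\delta'$, if $\delta$ is a push from $p$ to $p'$, $\delta'$ is a pop of the same symbol from $q'$ to $q$, and $\mathrm{Match}_{\delta\delta'}$ holds on $\sigma$.

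Let $L[p,\sigma,q]$ be the language generated by $[p,\sigma,q]$.

A pair $s,e\in\mathbb R^{n+1}$ *fits* $\sigma=\langle s^\circ,e^\circ\rangle$ if

$$\lfloor s\rfloor\approx\lfloor s^\circ\rfloor\qquad\text{and}\qquad(\{s\},\{e\})\cong(\{s^\circ\},\{e^\circ\}).$$

This does not depend on the representative $(s^\circ,e^\circ)$. It implies $s\sim s^\circ$, and it imposes nothing on $\lfloor e\rfloor$.

**Lemma 4.** Suppose that $w\in L[p,\sigma,q]$, that $(s,e)$ fits $\sigma$, and that (4) holds. Then $\langle s,e\rangle=\sigma$, and there is a run from $(p,s)$ to $(q,e)$ with trace $w$.

*Proof.* We use induction on the derivation. Snapshots witnessing its first production are marked by $\circ$.

*(G1), and (G2) for tests and resets.* The word $w$ has no ticks. We have $e_i^\circ=s^\circ_{\pi(i)}$, where $\pi(i)=0$ if $x_i$ is reset and $\pi(i)=i$ otherwise. Fitting gives $\{e_i\}=\{s_{\pi(i)}\}$, and (4) gives $\lfloor e_i\rfloor=\lfloor s_{\pi(i)}\rfloor$. Thus $e_i=s_{\pi(i)}$. Since $s\sim s^\circ$, we get $(s,e)\sim(s^\circ,e^\circ)$. A test is passed by Lemma 1.

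*(G2) for elapse.* Here $w=\delta\tau^{g}$ with $g\approx\lfloor e^\circ_0\rfloor-\lfloor s^\circ_0\rfloor$. As before, $e_i=s_i$ for $i\ge1$. For every $j\geq 0$,
$$\lfloor e_0\rfloor-\lfloor s_j\rfloor=g+(\lfloor s_0\rfloor-\lfloor s_j\rfloor)\approx\lfloor e^\circ_0\rfloor-\lfloor s^\circ_j\rfloor$$
by (1). So $(s,e)\sim(s^\circ,e^\circ)$. In particular $e_0\ge s_0$, and the elapse step from $s$ to $e$ has trace $w$.

*(G3).* Write $w=w_1w_2$ according to the production. Let $h$ be an increasing bijection of $[0,1)$ mapping $(\{s^\circ\},\{e^\circ\})$ to $(\{s\},\{e\})$. Define
$$r=\lfloor s\rfloor\cdot w_1+h(\{r^\circ\}).$$
Then $(s,r)$ fits $\langle s^\circ,r^\circ\rangle$. By induction, $(s,r)\sim(s^\circ,r^\circ)$, and there is a run from $(p,s)$ to $(p',r)$ with trace $w_1$.

It follows that $(r,e)$ fits $\langle r^\circ,e^\circ\rangle$. Also $\lfloor e\rfloor=\lfloor r\rfloor\cdot w_2$. By induction again, $(r,e)\sim(r^\circ,e^\circ)$, and there is a run from $(p',r)$ to $(q,e)$ with trace $w_2$. Concatenate the two runs.

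It remains to show $\lfloor e_i\rfloor-\lfloor s_j\rfloor\approx\lfloor e^\circ_i\rfloor-\lfloor s^\circ_j\rfloor$ for all $i,j$. If $e_i^\circ=r_i^\circ$, then $e_i=r_i$, and the claim follows from $(s,r)\sim(s^\circ,r^\circ)$. Otherwise $e_i^\circ\ge r_0^\circ\ge s_j^\circ$. Then both summands in
$$\lfloor e_i\rfloor-\lfloor s_j\rfloor=(\lfloor e_i\rfloor-\lfloor r_0\rfloor)+(\lfloor r_0\rfloor-\lfloor s_j\rfloor)$$
are nonnegative and equivalent to their marked counterparts, so (1) applies.

*(G4).* Here $w=\delta w'\delta'$, and $w'$ acts in the same way as $w$. By induction, $\langle s,e\rangle=\sigma$, and there is a run from $(p',s)$ to $(q',e)$ with trace $w'$. By Lemma 3, $\mathrm{Match}_{\delta\delta'}(s,e)$ holds. Push a witnessing entry, perform that run above it, and pop the entry. ∎

**Proposition 5.** There is a run from $(p,s)$ to $(q,e)$ with trace $w$ iff (4) holds and, for some $\sigma$, the pair $(s,e)$ fits $\sigma$ and $w\in L[p,\sigma,q]$.

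*Proof.* Lemma 4 gives "if". For "only if", every run is empty, or a single non-stack step, or a concatenation of two shorter runs, or a shorter run enclosed by a matching push and pop. By induction, (G1)–(G4) give $w\in L[p,\langle s,e\rangle,q]$. ∎

*Remark.* If $s,e$ are rational, all new fractional parts in Lemmas 2 and 4 can be chosen rational. So the reachability relation in rational time is the set of rational points of $R_{pq}$.

## 4. Proof of Theorem A(1)

We first express (4) by letter counts. Replace each tick of $w$ by $\tau_F$, where $F$ is the set of clocks reset later in $w$.

A transducer with states $F\subseteq X$ does this. All states are initial, and only $\emptyset$ is final. A letter $\mathsf{reset}(Y)$ leads from $F\cup Y$ to $F$, and other letters preserve the state. Applying the transducer to $G$ takes time polynomial in $|G|$ and $2^n$.

By (F1), we get an existential formula $\Pi_\sigma(f,c)$ for the Parikh image of the relabelled language $L[p,\sigma,q]$. Here $f_\delta$ counts $\delta$, and $c_F$ counts $\tau_F$.

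Condition (4) is equivalent to the conjunction $\mathrm{Count}(s,e,f,c)$ of the following conditions:

- $\lfloor e_0\rfloor=\lfloor s_0\rfloor+\sum_Fc_F$;
- $\lfloor e_i\rfloor=\lfloor s_0\rfloor+\sum_{F\ni x_i}c_F$, if $f_\delta>0$ for some $\delta$ resetting $x_i$;
- $\lfloor e_i\rfloor=\lfloor s_i\rfloor$, for all other $i\geq 1$.

Fitting $\sigma$ is a quantifier-free condition $\mathrm{Fit}_\sigma$ of polynomial size. By Proposition 5, $R_{pq}$ is defined by

$$\bigvee_\sigma\Big(\mathrm{Fit}_\sigma(s,e)\wedge\exists c\,\big(\Pi_\sigma(f,c)\wedge\mathrm{Count}(s,e,f,c)\big)\Big), \tag{5}$$

where $s=(0,-\mu)$, $e=(d,d-\nu)$, and $\mu,d,\nu\ge0$.

By (3), both $G$ and (5) have size $(|\mathcal P|H)^{O(1)}$. The side conditions of (G1)–(G3) depend only on types. So these productions can be listed within the same time bound, by inspecting representatives.

There are two ways to handle the side condition of (G4).

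*Deciding it.* Enumerate representatives of all types of tuples $(s,e,\zeta)$. By (3), this constructs $G$ explicitly in time

$$|\mathcal P|^{O(1)}\,\big((n+m)K\big)^{O(n+m)}, \tag{6}$$

which is already singly exponential.

*Leaving it to the formula.* Include (G4) for every triple $(\delta,\delta',\sigma)$, whether or not Match holds, and let it emit a marker letter specific to that triple. Quantify the marker counts existentially in (5). For each marker, require that its count is zero or that $\mathrm{Match}_{\delta\delta'}(s^\circ,e^\circ)$ holds, where $(s^\circ,e^\circ)$ is a small rational representative of its type. The latter is an existential sentence of polynomial size.

These requirements select exactly the derivations of $G$. The resulting formula is computed in time $(|\mathcal P|H)^{O(1)}$. ∎

## 5. Proof of Theorem A(2)

**Lemma 6.** A satisfiable existential formula of size $\ell$ has a solution whose absolute values sum to at most $2^{\mathrm{poly}(\ell)}$.

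*Proof.* Set variables that do not occur to $0$. Fix a solution, including the quantified witnesses. Keep its fractional parts, and regard its integer parts as unknowns.

Every term becomes an integer linear form plus a real constant, with coefficients and constant bounded by $2^{O(\ell)}$. Preserving the truth value of an inequality is therefore an integer linear inequality. To preserve the truth value of a congruence, fix the residue of its linear form, using a new quotient variable.

This gives a solvable integer system of size $\mathrm{poly}(\ell)$. Apply (F2), after adding slack variables and writing integers as differences of natural numbers. ∎

It thus suffices to build a TPDA that has runs, but only very long ones. We implement a counter with range $\{0,\dots,N-1\}$ in two ways, adapting the standard encodings of [AD94, CL20]. In both, an initial test checks that the clocks encode $0$, and each digit update takes at least one time unit.

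**Integer digits: $N=C^n$, where $C=mK$.** Each clock $x_i$ holds a digit in $\{0,\dots,C-1\}$.

For $a\in\{-1,0,1\}$, we can compare $x_i$ with $C+a$ in zero time. Push an entry with $z_1=K$ and $z_{j+1}-z_j=K$ for $j<m$, compare $x_i-z_m$ with $a$ in the same constraint, and pop it.

A segment enclosed by $\mathsf{push}(\sharp:z_1=0)$ and $\mathsf{pop}(\sharp:z_1=K)$ lasts exactly $K$. So $m$ consecutive segments form a window of length $C$.

To add $a=\pm1$ to digit $i$, run through such a window as follows.

- Reset $x_i$ exactly once, when it equals $C-a$.
- Allow any other clock to be reset when it equals $C$.
- At the end, check that all clocks are below $C$.

Any other clock, with initial value $v$, must be reset at time $C-v$. It cannot be reset again, so it ends with value $v$. The clock $x_i$ ends with its old value plus $a$. The window can be completed whenever that result is a digit.

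**Fractional digits: $N=k^k$, where $k=\lfloor n/2\rfloor\ge1$.** Use $k$ clocks $y_0,\dots,y_{k-1}$ with distinct fractional parts, and never reset them. Each of $k$ other clocks $x_i$ holds the digit $j$ for which $\{x_i\}=\{y_j\}$. This encoding is invariant under time elapse. To set the digit to $j$, wait one unit using a stack timer, then wait until $\{y_j\}=0$, and reset $x_i$.

**The automaton.** In both encodings, polynomially many transitions implement increment and decrement with carries, and the test for $N-1$. Keeping return addresses on the stack, call the following procedure with counter value $0$:

> Rec: if the counter equals $N-1$, return. Otherwise increment, call Rec twice, decrement, and return.

A complete run exists, and every complete run performs $2^{N-1}-1$ increments. So its duration is at least $2^{N-1}-1$. By Lemma 6, an existential definition of $R_{pq}$ of size $\ell$ satisfies $N\le\mathrm{poly}(\ell)$.

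Choose the larger counter. With $0^0=1$, we have $k^k=\Omega((2n)^{n/4})$, and hence
$$N\ge(C^nk^k)^{1/2}=\Omega(H^{1/8}).$$
This proves the bound. ∎

After adding one clock that is never reset, the same proof gives this lower bound for the binary relation on $(\mu,\nu)$ alone.

## 6. Proof of Theorem B

The result follows from the singly exponential bound and a general compression lemma.

**Lemma 7.** Suppose an algorithm maps each string $\pi$, in time $2^{\mathrm{poly}(|\pi|)}$, to an existential Presburger formula $\Psi_\pi(v_1,\dots,v_D)$. Suppose $D\le\mathrm{poly}(|\pi|)$ is computable in polynomial time. Then a formula of linear arithmetic defining the same subset of $\mathbb N^D$ is computable in time $\mathrm{poly}(|\pi|)$.

*Proof.* **Step 1: few periods suffice.** This is a Carathéodory-type argument; compare [CH16].

With polynomial overhead, write $\Psi_\pi$ as $\exists y\,\Theta(v,y)$, where $\Theta$ is a positive Boolean combination of linear equations over $\mathbb N$. Let $\ell\ge D$ bound its size. Call a set $Au=c$ of these equations *sufficient* if declaring exactly its members true makes $\Theta$ true.

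Call $(b,p_1,\dots,p_D)\in(\mathbb N^D)^{D+1}$ *good* if there is a sufficient system such that, over $\mathbb N$, the vector $b$ extends to a solution of $Au=c$ and each $p_j$ extends to a solution of $Au=0$. Given $\Psi_\pi$ and the tuple, goodness is in NP by (F2). For a good tuple, every vector

$$v=b+\lambda_1p_1+\dots+\lambda_Dp_D\qquad(\lambda_j\in\mathbb N) \tag{7}$$

satisfies $\Psi_\pi$.

Conversely, let $v$ satisfy $\Psi_\pi$. Apply (F2) to the equations that hold for $v$ and a witness $y$, and project. We obtain $v=b_0+\sum_p\lambda_pp$, where $b_0$ and the distinct vectors $p$ have entries at most $U=2^{\mathrm{poly}(\ell)}$. There are at most $(U+1)^D$ vectors $p$. Choose the coefficients $\lambda_p\in\mathbb N$ lexicographically least.

By Cramer's rule, any $D+1$ of the vectors have a nontrivial integer dependence with coefficients of absolute value at most $V=D!\,U^D$. If $D+1$ of the $\lambda_p$ were at least $V$, adding or subtracting such a dependence would contradict minimality. So at most $D$ of them are.

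Absorb all other terms into $b_0$, and pad with zero periods. This gives (7) with a good tuple whose entries are at most $2^{\mathrm{poly}(\ell)}$.

**Step 2: defining goodness.** Put $W_r=2^{2^r}$. Choose $r=\mathrm{poly}(|\pi|)$ so that these entries are below $W_r$. Encode a tuple by the number $\xi$ whose $D(D+1)$ digits in base $W_r$ are its entries. Regard $\pi$ as a number too.

A fixed nondeterministic machine, given $(\pi,\xi)$, computes $\Psi_\pi$ and verifies goodness. For some $r'=\mathrm{poly}(|\pi|)$, it needs at most $2^{r'}$ steps on all such encodings.

Consider the relation "this machine accepts $(\pi,\xi)$ within as many steps as $W$ has binary digits". It is in nondeterministic linear time. By (F4), it is defined by one fixed bounded formula $\mathrm{Acc}(\pi,\xi,W)$. The tuple is good iff $\mathrm{Acc}(\pi,\xi,W_{r'})$ holds.

When this formula is evaluated, all variables and subterms are bounded by a fixed polynomial in its arguments. So they are below $W_{r''}$ for some $r''=\mathrm{poly}(|\pi|)$, which we take larger than $r$. We may therefore express all its products by $\mathrm{Mul}_{r''}$ from (F3).

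The number $W_r$ is definable as the least natural $x$ with $\neg\mathrm{Mul}_r(x,0,0)$, and likewise for $W_{r'}$.

The required formula says that there are a tuple with entries below $W_r$, its encoding $\xi$, and $\lambda\in\mathbb N^D$, satisfying (7) and $\mathrm{Acc}(\pi,\xi,W_{r'})$. Every product in (7), and in Horner's rule for $\xi$, has one factor at most $W_r$. So $\mathrm{Mul}_{r''}$ expresses these products too. There are polynomially many of them. ∎

To prove Theorem B, construct $G$ explicitly within time (6), and consider formula (5). It uses fractional parts only through the ordering of $(0,\{s\},\{e\})$.

Replace this tuple by variables $\rho\in\mathbb N^{2n+3}$. The result is an existential Presburger formula in $\rho,\lfloor s\rfloor,\lfloor e\rfloor,f$. It has polynomially many free variables, and it is computable in exponential time.

Apply Lemma 7, writing integers as differences of natural numbers. Finally, quantify $\rho$ existentially, and use $O(n^2)$ comparisons to state that it is ordered like $(0,\{s\},\{e\})$. ∎

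## 7. Proof of Theorem C

**Every clock relation is a finite union of basic relations.** The *reset list* $y=(y_1,\dots,y_k)$ of a word $w$ lists the clocks reset in $w$, in the order of their last resets. Ties are broken by index. These last resets cut $w$ into $k+1$ possibly empty factors. Let $g(w)\in\mathbb N^{k+1}$ count the ticks in these factors. Put

$$S_{\sigma,y}=\{g(w):w\in L[p,\sigma,q]\text{ has reset list }y\}.$$

For fixed $y$, a finite transducer can guess and verify the last resets and output $a_0^{g_0(w)}\cdots a_k^{g_k(w)}$. Transducers preserve context-freeness. So, by (F5), $S_{\sigma,y}$ is a finite union of stratified linear sets.

Let $s=(0,-\mu)$ and $e=(d,d-\nu)$. We check that "$(s,e)$ fits $\sigma$" has the form (B2).

- We have $\lfloor-\mu_i\rfloor=-\lfloor\mu_i\rfloor-\mathbf 1_{\{\mu_i\}>0}$. After a case distinction on which $\{\mu_i\}$ vanish, the condition $\lfloor s\rfloor\approx\lfloor s^\circ\rfloor$ is a clock constraint $\alpha_\sigma(\mu)$.
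- Every coordinate of $(s,e)$ is $d-u$, where $u$ is one of $0,d,\mu_i+d,\nu_i$. By the last line of (2), the ordering of the numbers $\{d-u\}$ is determined by that of the numbers $\{u\}$. Since $\{s_0\}=0$, the fractional condition is a Boolean combination $\beta_\sigma(\mu+d,d,\nu)$ of fractional atoms.

We claim that the clock relation is the union, over all $\sigma$ and $y$, of the relations given by (B1)–(B3) for $y,\alpha_\sigma,\beta_\sigma,S_{\sigma,y}$.

Consider a run with trace $w$ and reset list $y$. Then $t_j$ is the time of the last reset of $y_j$. So (B1) holds, and the vector in (B3) is $g(w)$. Proposition 5 supplies a suitable $\sigma$.

Conversely, assume (B1)–(B3). Choose $w\in L[p,\sigma,q]$ with reset list $y$ such that $g(w)$ is the vector in (B3). Then $\lfloor t_j\rfloor=g_0(w)+\dots+g_{j-1}(w)$, and clocks outside the list have $e_i=s_i$. This gives (4), so Proposition 5 yields a run.

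Splitting each $S_{\sigma,y}$ into stratified linear sets completes this direction.

**Every finite union of basic relations is a clock relation.** By nondeterministic choice, it suffices to realise one basic relation. By (F5) and closure under transducers, the language

$$\{\tau^{g_0}y_1\tau^{g_1}\cdots y_k\tau^{g_k}\diamond\ :\ g\in S\}$$

is context-free, where $\diamond$ is an end marker.

Its words split uniquely into *blocks*. A block is a possibly empty factor $y_j\cdots y_l$ of the list, followed by $\tau$ or $\diamond$. Regard the finitely many blocks as letters. By closure under inverse homomorphisms, an ordinary pushdown automaton accepts the resulting language, starting and ending with the empty stack.

Turn this automaton into a TPDA with stack clocks $z_0,\dots,z_n$. Its own stack operations are unconstrained and take no time. Replace the reading of a block by

$$\mathsf{push}(\sharp:z_0=0);\ \mathsf{elapse};\ \mathsf{reset}(y_j);\ \mathsf{elapse};\ \dots;\ \mathsf{reset}(y_l);\ \mathsf{elapse};\ \mathsf{pop}(\sharp:\chi).$$

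If the block ends in $\tau$, let $\chi$ be $z_0=1\wedge y_j>0\wedge\dots\wedge y_l>0$. If it ends in $\diamond$, let $\chi$ be $z_0<1$.

A block preceded by $b$ ticks starts at time $b$. It performs its resets at arbitrary nondecreasing times in $[b,b+1)$. It ends at time $b+1$, except for the final block, which ends at any time in $[b,b+1)$ not earlier than its resets. So this TPDA realises exactly (B1) and (B3).

To impose (B2), first test $\alpha$ and push a new bottom symbol with $z_0=0$ and $z_i=x_i$ for $i\ge1$. At the end, these stack clocks have values $d$ and $\mu_i+d$. Pop the symbol under the constraint $\beta$. ∎

*Example.* With one clock, $\{(0,2j,j):j\in\mathbb N\}$ is basic. With two clocks, $\{((0,0),3j,(2j,j)):j\in\mathbb N\}$ is definable in linear arithmetic but is not a clock relation. Its vectors in (B3) are $(j,j,j)$, so Theorem C and (F5) would make $\{a^jb^jc^j:j\geq 1\}$ context-free.

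## 8. Proof of Theorem D

**Upper bounds.** We have $R_{pq}\ne\emptyset$ iff some $L[p,\sigma,q]$ is nonempty. Indeed, given $w\in L[p,\langle s^\circ,e^\circ\rangle,q]$, Lemma 4 applies to $s=s^\circ$ and $e=\lfloor s^\circ\rfloor\cdot w+\{e^\circ\}$. The converse follows from Proposition 5.

Emptiness of a context-free grammar is decidable in polynomial time. So both upper bounds follow from (6).

**Lower bound.** A *countdown game* consists of a finite graph with edges $(v,k,v')$, where $k\ge1$, and an initial position $(v_0,c_0)$. Numbers are in binary.

At position $(v,c)$, Player 1 wins if $c=0$. Otherwise she chooses a weight $k\le c$ of an edge leaving $v$, and loses if there is none. Player 2 chooses an edge $(v,k,v')$, and play continues from $(v',c-k)$. We may assume that all weights are at most $c_0$.

Store $c$ in the control clock $x$. For $|k|\le c_0$, let $\mathrm{Add}(k)$ be

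$$\mathsf{push}(\sharp:z=0);\ \mathsf{elapse};\ \mathsf{test}(x=c_0);\ \mathsf{reset}(x);\ \mathsf{elapse};\ \mathsf{pop}(\sharp:z=c_0+k).$$

If initially $x=c\in[0,c_0]$, the reset occurs after $c_0-c$ time units and the pop after $c_0+k$. So $\mathrm{Add}(k)$ can be completed iff $c+k\ge0$, and then it ends with $x=c+k$.

Define a procedure $\mathrm{Win}(v)$, keeping return addresses on the stack. It does one of the following.

- It tests $x=0$ and returns.
- It chooses a weight $k$ of an edge leaving $v$ and performs $\mathrm{Add}(-k)$. It then calls $\mathrm{Win}(v')$ for every edge $(v,k,v')$ in turn, performs $\mathrm{Add}(k)$, and returns.

By induction on $c$, a call of $\mathrm{Win}(v)$ with $x=c$ can return iff Player 1 wins from $(v,c)$, and any return has $x=c$.

The TPDA tests $x=c_0$ and calls $\mathrm{Win}(v_0)$. It is constructed in polynomial time, so (F6) gives EXPTIME-hardness. ∎

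## References

- [AAS12] P. A. Abdulla, M. F. Atig, J. Stenman. Dense-timed pushdown automata. LICS 2012.
- [AD94] R. Alur, D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126, 1994.
- [AGK18] S. Akshay, P. Gastin, S. N. Krishna. Analyzing timed systems using tree automata. *Log. Methods Comput. Sci.* 14(2), 2018.
- [CH16] D. Chistikov, C. Haase. The taming of the semi-linear set. ICALP 2016.
- [CJ99] H. Comon, Y. Jurski. Timed automata and the theory of real numbers. CONCUR 1999.
- [CL18] L. Clemente, S. Lasota. Binary reachability of timed pushdown automata via quantifier elimination and cyclic order atoms. ICALP 2018; arXiv:1804.10772.
- [CL20] L. Clemente, S. Lasota. Reachability relations of timed pushdown automata. arXiv:2012.15291.
- [D03] Z. Dang. Pushdown timed automata: a binary reachability characterization and safety verification. *Theoret. Comput. Sci.* 302, 2003.
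- [FQSW20] M. Fränzle, K. Quaas, M. Shirmohammadi, J. Worrell. Effective definability of the reachability relation in timed automata. *Inform. Process. Lett.*, 2020; arXiv:1903.09773.
- [FR74] M. J. Fischer, M. O. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM–AMS Proc.* 7, 1974.
- [G66] S. Ginsburg. *The Mathematical Theory of Context-Free Languages.* McGraw-Hill, 1966.
- [HP93] P. Hájek, P. Pudlák. *Metamathematics of First-Order Arithmetic.* Springer, 1993.
- [JLS08] M. Jurdziński, F. Laroussinie, J. Sproston. Model checking probabilistic timed automata with one or two clocks. *Log. Methods Comput. Sci.* 4(3), 2008.
- [P91] L. Pottier. Minimal solutions of linear Diophantine systems: bounds and algorithms. RTA 1991.
- [QSW17] K. Quaas, M. Shirmohammadi, J. Worrell. Revisiting reachability in timed automata. LICS 2017.
- [UM15] Y. Uezato, Y. Minamide. Synchronized recursive timed automata. LPAR 2015.
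- [VSS05] K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.
- [W78] C. Wrathall. Rudimentary predicates and relative computation. *SIAM J. Comput.* 7, 1978.
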